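\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GH}{d_{GH}}
\newcommand{\GHn}{\mathcal{GH}^{\leq n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\med}{med}

\title{Approximating the Gromov-Hausdorff distance by stable invariants:\\ dimension versus distortion}
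\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how well polynomially many real-valued stable invariants can approximate the Gromov-Hausdorff distance between metric spaces with at most $n$ points. We construct $n^{O(1)}$ such invariants which, for every pair of spaces, recover the distance within a factor $O(n\log n)$. Conversely, achieving a factor $D$ requires $\exp(\Omega(n/D))$ invariants, however hard they may be to compute. We also show that an invariant of distortion $D$ with values in an arbitrary normed space needs dimension $\exp(\Omega(n/D^2))$, and that one with values in persistence diagrams needs that many points. The lower bounds apply to coarse embeddings as well. The embedding is obtained from a stable procedure for labelling the points of a finite metric space. The obstructions come from a torus of metric spaces built from an error-correcting code.
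\end{abstract}

{\footnotesize
\noindent MSC2020: 51F30, 46B85, 55N31.

\noindent Keywords: Gromov-Hausdorff distance, stable invariants, bi-Lipschitz embeddings, coarse embeddings, dimension reduction, persistence diagrams.\par}

\section{Introduction}

The Gromov-Hausdorff distance $\GH$ (\cite{Gro}) compares metric spaces that do not lie in a common ambient space. This makes it a natural measure of dissimilarity in shape analysis and topological data analysis. Since it is NP-hard even to approximate it within small constant factors (\cite{Aga}), one usually bounds it from below. To that end, one chooses real-valued isometry invariants $f_1,\dots,f_k$ that are {\em stable}, meaning here $1$-Lipschitz for $\GH$, and uses the inequality
\begin{equation}\label{eq:lower}
\max_{1\leq i\leq k}\lvert f_i(X)-f_i(Y)\rvert\leq\GH(X,Y).
\end{equation}
Similar bounds come from invariants with values in vector spaces or in persistence diagrams (\cite{Mem,Cha}). All of them may produce {\em false positives}, that is, distant spaces whose invariants are close. We want to know how severe these must be when the invariants are of manageable size.

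Zava (\cite{Zav}) studied the problem for Hilbert-valued invariants. He proved that the space $\GHn$ of isometry classes of metric spaces with at most $n$ points has asymptotic dimension $n(n-1)/2$, and hence embeds coarsely into a Hilbert space. He also proved that, without a bound on the cardinality, there is no coarse embedding into a uniformly convex Banach space. In \cite[\S5.1]{Zav} he asked whether $\GHn$ has finite Assouad dimension, and whether it admits a bi-Lipschitz embedding into a finite-dimensional Hilbert space.

These results leave open the quality of \eqref{eq:lower}. The embedding in \cite{Zav} is not quantitative. The obstruction, on the other hand, consists of cubes with the supremum metric, and the cubes found in $\GHn$ have dimension at most $n(n-1)/2$ (see also \cite{IIT}). They embed isometrically into $\ell_\infty^{n^2}$ and into the space of persistence diagrams with $n^2$ points (compare \cite{BW}). Thus they do not rule out that polynomially many invariants compute $\GH$ almost exactly.

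Related work concerns simpler spaces or other targets. The Hausdorff metric on finite subsets of a Euclidean space is embedded into $\ell_\infty^k$ in \cite{FI} and into Euclidean spaces in \cite{Kov}. Euclidean embeddings of orbit spaces are studied in \cite{Eri,Blu}. The inverse theorems for distributed persistence in \cite{SWB} assume that a correspondence between the points is given. For finite metric spaces, the relation between dimension and distortion goes back to Matou\v sek (\cite{Mat}).

A map $\psi$ between metric spaces has {\em distortion at most $D$} if, for some $s>0$, we have $s\,d(x,y)\leq d(\psi(x),\psi(y))\leq Ds\,d(x,y)$ for all $x,y$. We prove the following, where $n\geq2$ and $c,C>0$ are absolute constants.

\begin{theoremintro}\label{theo:A}
There are stable invariants $f_1,\dots,f_k\colon\GHn\to\R$, with $k\leq Cn^{13}$, such that, for all $X,Y\in\GHn$,
$$\frac{\GH(X,Y)}{Cn\log n}\leq\max_{1\leq i\leq k}\lvert f_i(X)-f_i(Y)\rvert\leq\GH(X,Y).$$
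\end{theoremintro}

\begin{theoremintro}\label{theo:B}
If $\GHn$ embeds into $\ell_\infty^k$ with distortion at most $D$, then $k\geq c\,e^{cn/D}$.
\end{theoremintro}

Hence the best approximation factor that polynomially many stable invariants can guarantee lies between constant multiples of $n/\log n$ and $n\log n$. It remains $n^{1+o(1)}$ if $\exp(n^{o(1)})$ invariants are allowed. Theorem \ref{theo:A} also implies positive answers to the two questions recalled above. An exponential lower bound persists for much more general targets.

\begin{theoremintro}\label{theo:C}
Let $E$ be either a normed space of dimension $k$, or the space of persistence diagrams with at most $k$ points endowed with the bottleneck distance. If $\GHn$ embeds into $E$ with distortion at most $D$, then $k\geq c\,e^{cn/D^2}$.
\end{theoremintro}

In particular, every diagram-valued invariant with polynomially many points has distortion $\Omega(\sqrt{n/\log n})$, whatever filtration is used to define it. We prove Theorems \ref{theo:B} and \ref{theo:C} in a stronger form (Theorem \ref{thm:gap}). It shows that $k$ must grow exponentially in $n$ even for coarse embeddings, as soon as their control functions are independent of $n$. We do not know whether Theorem \ref{theo:C} is sharp, and we make no claim that the invariants of Theorem \ref{theo:A} can be computed efficiently.

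The difficulty in Theorem \ref{theo:A} is that the entries of a distance matrix become invariants only after the points have been labelled, and canonical labellings are typically discontinuous (see \cite{DLS}). We show that polynomially many labelling procedures suffice, each of them stable on its own domain (Theorem \ref{thm:label}). The loss is then governed by the logarithm of the number of labellings, which is $n\log n$, rather than by the dimension $n(n-1)/2$. The procedure repeatedly halves the set of candidate labellings, as in Littlestone's algorithm (\cite{Lit}). Candidates are counted by a variant of the maximum diversity of Leinster and Meckes (\cite{LM}). The choices are randomised by the exponential mechanism (\cite{MT}) and coupled by exponential clocks (\cite{BNS}).

For the lower bounds we adapt the gadgets of Cai, F\"urer and Immerman (\cite{CFI}), letting them depend on continuous parameters. The use of quotients by codes as obstructions to embeddings is due to Khot and Naor (\cite{KN}). The passage from expansion to concentration follows Gromov and Milman (\cite{GM}), and spectral obstructions to low-dimensional normed targets were developed by Naor (\cite{Nao}).

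\smallskip

Section \ref{sec:GH} collects the facts on $\GH$ that we need. Theorem \ref{theo:A} is proved in Section \ref{sec:upper}, and Theorems \ref{theo:B} and \ref{theo:C} in Section \ref{sec:lower}. Some open problems are listed in \S\ref{sub:q}.

\smallskip

{\bf Notation.} Metric spaces are non-empty, logarithms are natural, and $x_+=\max\{x,0\}$. Vectors and matrices carry the supremum norm $\lVert\cdot\rVert$ unless we say otherwise. We write $d_H$ for the Hausdorff distance and $\dist$ for the infimum of the distances between two sets. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{The Gromov-Hausdorff distance and distance matrices}\label{sec:GH}

A {\em correspondence} between finite metric spaces $X$ and $Y$ is a subset $\mathcal R\subseteq X\times Y$ projecting onto both factors. We use the formula
\begin{equation}\label{eq:GH}
2\GH(X,Y)=\min_{\mathcal R}\ \max_{(x,y),(x',y')\in\mathcal R}\lvert d_X(x,x')-d_Y(y,y')\rvert,
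\end{equation}
for which see \cite{BBI}. It gives $2\GH(X,Y)\leq\max\{\diam X,\diam Y\}$. It also gives $\GH(sX,sY)=s\GH(X,Y)$, where $sX$ is $X$ with its metric multiplied by $s>0$. We identify each isometry class with a fixed representative.

The {\em distance set} $\cD(X)=d_X(X\times X)$ of $X\in\GHn$ has fewer than $n^2$ elements, and \eqref{eq:GH} yields
\begin{equation}\label{eq:D}
d_H(\cD(X),\cD(Y))\leq2\GH(X,Y).
\end{equation}

For a tuple $a\in X^n$, with repetitions allowed, put
$$M(a)=(d_X(a_i,a_j))_{i,j=1}^n\qquad\text{and}\qquad\cov(a)=\max_{x\in X}\min_id_X(x,a_i).$$
The matrices $M(a)$ form Gromov's $n$-th curvature set (\cite{Gro,Mem}). We record the covering radius too, and define
$$\cA(X)=\{(M(a),\cov(a))\mid a\in X^n\}\subseteq\R^{n\times n}\times\R.$$
This set has at most $n^n$ elements. For an arbitrary $p\in\R^{n\times n}\times\R$, we denote its two components by $M(p)=(p_{ij})$ and $\cov(p)$.

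\begin{lemma}\label{lemma:A}
Let $X,Y\in\GHn$. Then
\begin{enumerate}
\item[(a)] $d_H(\cA(X),\cA(Y))\leq2\GH(X,Y)$;
\item[(b)] $\GH(X,Y)\leq\cov(a)+\cov(b)+\frac12\lVert M(a)-M(b)\rVert$ for all $a\in X^n$ and $b\in Y^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathcal R$ attain the minimum $\varepsilon=2\GH(X,Y)$ in \eqref{eq:GH}. Given $a\in X^n$, choose $b\in Y^n$ with $(a_i,b_i)\in\mathcal R$ for all $i$. Then $\lVert M(a)-M(b)\rVert\leq\varepsilon$. For every $(x,y)\in\mathcal R$, the numbers $\min_id_X(x,a_i)$ and $\min_id_Y(y,b_i)$ differ by at most $\varepsilon$. Hence so do $\cov(a)$ and $\cov(b)$. The roles of $X$ and $Y$ can be exchanged.

(b) Apply the triangle inequality through the subspaces $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, using the correspondence $\{(a_i,b_i)\}_i$ between them.
\end{proof}

We also use McShane's theorem (\cite{McS}): an $L$-Lipschitz real function on a subset of a metric space has an $L$-Lipschitz extension to the whole space.

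\section{Polynomially many invariants approximate the distance within a factor $O(n\log n)$}\label{sec:upper}

Throughout this section we fix $n\geq2$ and put
$$m=n^n,\qquad T=\lceil8\log m\rceil+8,\qquad\lambda=2\log(100m),\qquad\eta=\frac1{10^5\,T}.$$
Note that $\lambda\leq2T$ and $1/\eta=O(n\log n)$. The main step towards Theorem \ref{theo:A} is the following result.

\begin{theorem}\label{thm:label}
One can partition $\GHn$ into $O(n^5)$ classes, and choose for each $X\in\GHn$ a tuple $a_X\in X^n$ with $\cov(a_X)\leq2$, so that
$$\lVert M(a_X)-M(a_Y)\rVert\leq5$$
whenever $X$ and $Y$ lie in the same class and $\GH(X,Y)\leq\eta$.
\end{theorem}

The cardinality of a set is not continuous in the Hausdorff distance, so we first need a stable way of counting. Let $A\subseteq\R^N$ be non-empty with $\lvert A\rvert\leq m$. Call $\mu\colon A\to\R_{\geq0}$ {\em admissible} if
$$\sum_{p\in A}\mu(p)\,e^{-\lambda\lVert p-z\rVert}\leq1\qquad\text{for every }z\in\R^N.$$
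For $w\colon\R^N\to\R_{\geq0}$, let $\Sigma_A(w)$ be the maximum of $\sum_{p\in A}\mu(p)w(p)$ over the admissible $\mu$. The functional $\Sigma_A$ is monotone, subadditive and positively homogeneous. Unit point masses are admissible, and every admissible $\mu$ is bounded by $1$. Hence $\max_Aw\leq\Sigma_A(w)\leq m\max_Aw$. For $V\colon\R^N\to\R$ we define
$$h_A(V)=\min_AV+\log\Sigma_A(e^{-V})\in[0,\log m].$$
One may think of $h_A(V)$ as the logarithm of the number of distinguishable points of $A$ at which $V$ is nearly minimal.

\begin{lemma}\label{lemma:count}
Let $A,A'\subseteq\R^N$ be non-empty sets with at most $m$ points.
\begin{enumerate}
\item[(a)] If $U,U'\subseteq\R^N$ satisfy $\dist(U,U')\geq1$, then $\Sigma_A(w1_U)+\Sigma_A(w1_{U'})\leq1.01\,\Sigma_A(w)$.
\item[(b)] If $V$ is $L$-Lipschitz, then $\lvert h_A(V)-h_{A'}(V)\rvert\leq(2L+\lambda)\,d_H(A,A')$.
\end{enumerate}
\end{lemma}
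\begin{proof}
(a) Take maximisers $\mu$ and $\mu'$ for the two terms. We may assume that they are supported in $U$ and $U'$, respectively. Every $z$ is at distance at least $1/2$ from one of these two sets, and the corresponding measure contributes at most $me^{-\lambda/2}=0.01$ to the constraint at $z$. Thus $(\mu+\mu')/1.01$ is admissible.

(b) Let $\varepsilon=d_H(A,A')$, and let $\pi\colon A\to A'$ move each point by at most $\varepsilon$. If $\mu$ is admissible for $A$, then $e^{-\lambda\varepsilon}\pi_*\mu$ is admissible for $A'$. Hence $\Sigma_{A'}(e^{-V})\geq e^{-(\lambda+L)\varepsilon}\Sigma_A(e^{-V})$, and the same holds with $A$ and $A'$ exchanged. The two minima of $V$ differ by at most $L\varepsilon$.
\end{proof}

Let us call {\em window} a union $I\subseteq\R$ of at least one and at most $200n^4$ intervals $[\tau,\tau+1]$ with $\tau\in\Z$. We first treat the subspace
$$\mathcal{GH}_I=\{X\in\GHn\mid\cD(X)\subseteq I\}$$
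for a fixed window $I$. A {\em test} is a function on $\R^{n\times n}\times\R$ of one of the forms
$$p\mapsto\min\{1,(p_{ij}-\tau)_+\}\qquad\text{or}\qquad p\mapsto\min\{1,(\tau-p_{ij})_+\},$$
where $1\leq i,j\leq n$ and $\tau\in I\cap\Z$. The number $Q$ of tests satisfies $2\leq Q\leq800n^6\leq n^{16}$.

A {\em rule} is a sequence $\omega=(\theta_1,\dots,\theta_l)$ of tests of length $\lvert\omega\rvert=l$, where $0\leq l\leq T$. To a rule we attach the $8T$-Lipschitz function
$$V_\omega(p)=4T\cov(p)+4\sum_{i=1}^{l}\theta_i(p).$$
For $X\in\mathcal{GH}_I$ we set
$$h_X(\omega)=h_{\cA(X)}(V_\omega),\qquad W_X(\omega)=Q^{-8h_X(\omega)-2\lvert\omega\rvert},$$
and we denote by $\nu_X$ the probability measure on rules proportional to $W_X$.

\begin{definition}
A point $p\in\cA(X)$ is {\em $\omega$-optimal} if $V_\omega(p)\leq\min_{\cA(X)}V_\omega+1/8$. The rule $\omega$ is {\em decisive} for $X$ if $\lVert M(p)-M(q)\rVert<4$ for all $\omega$-optimal $p,q\in\cA(X)$.
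\end{definition}

\begin{lemma}\label{lemma:decisive}
For every $X\in\mathcal{GH}_I$, the rules that are decisive for $X$ have $\nu_X$-measure at least $1/2$.
\end{lemma}
\begin{proof}
Write $A=\cA(X)$. Let $\omega$ be a rule that is not decisive and has $\lvert\omega\rvert<T$, and write $V=V_\omega$. There are $\omega$-optimal points $p,q$ and indices $i,j$ with $q_{ij}-p_{ij}\geq4$. The integers $\tau=\lceil p_{ij}\rceil$ and $\tau'=\lfloor q_{ij}\rfloor$ belong to $I$ and satisfy $\tau'-\tau\geq3$. Consider the tests
$$\theta(z)=\min\{1,(z_{ij}-\tau)_+\}\qquad\text{and}\qquad\theta'(z)=\min\{1,(\tau'-z_{ij})_+\}.$$
We have $\theta(p)=\theta'(q)=0$, and the sets $U=\{\theta<1\}$ and $U'=\{\theta'<1\}$ are at distance at least $1$. By Lemma \ref{lemma:count}(a), one of them, say $U$, satisfies $\Sigma_A(e^{-V}1_U)\leq0.505\,\Sigma_A(e^{-V})$; the other case is symmetric. Since $e^{-V-4\theta}\leq e^{-V}1_U+e^{-4}e^{-V}$, we obtain
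$$\Sigma_A(e^{-V-4\theta})\leq(0.505+e^{-4})\,\Sigma_A(e^{-V})\leq e^{-5/8}\,\Sigma_A(e^{-V}).$$
Moreover, $\min_A(V+4\theta)\leq V(p)\leq\min_AV+1/8$. Therefore the rule $\omega^+$ obtained by appending $\theta$ to $\omega$ satisfies $h_X(\omega^+)\leq h_X(\omega)-1/2$, and so
$$\nu_X(\omega^+)\geq Q^2\,\nu_X(\omega).$$
The map $\omega\mapsto\omega^+$ is injective, because $\omega$ is recovered by deleting the last test. Hence the non-decisive rules of length less than $T$ have measure at most $Q^{-2}$.

The rules of length $T$ have total weight at most $Q^TQ^{-2T}=Q^{-T}$, whereas the empty rule has weight at least $Q^{-8\log m}\geq Q^{8-T}$. Thus they have measure at most $Q^{-8}$. Finally, $Q^{-2}+Q^{-8}\leq1/2$.
\end{proof}

\begin{proposition}\label{prop:window}
For every window $I$, the conclusion of Theorem \ref{thm:label} holds for $\mathcal{GH}_I$ with at most $K$ classes, where $K=O(n^3)$ does not depend on $I$.
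\end{proposition}
\begin{proof}
Let $(\xi_\omega)_\omega$ be independent exponential random variables of mean $1$, indexed by the rules. We say that $X$ {\em accepts} $\omega$ if $\omega$ is decisive for $X$ and
\begin{equation}\label{eq:clock}
\frac{\xi_{\omega'}}{W_X(\omega')}>\sqrt n\,\frac{\xi_\omega}{W_X(\omega)}\qquad\text{for all }\omega'\neq\omega.
\end{equation}
Conditioning on $\xi_\omega$, we find that \eqref{eq:clock} has probability
$$\frac{\nu_X(\omega)}{\nu_X(\omega)+\sqrt n\,(1-\nu_X(\omega))}\geq\frac{\nu_X(\omega)}{\sqrt n}.$$
These events are disjoint for distinct $\omega$. By Lemma \ref{lemma:decisive}, each $X$ accepts some rule with probability at least $1/(2\sqrt n)$.

Suppose that $\GH(X,X')\leq3\eta$, that $X$ accepts $\omega$, and that $X'$ accepts $\omega'$. We claim that $\omega=\omega'$. By Lemmas \ref{lemma:A}(a) and \ref{lemma:count}(b), we have $\lvert h_X-h_{X'}\rvert\leq18T\cdot6\eta$ on every rule. Consequently, both $W_X/W_{X'}$ and its inverse are bounded by $Q^{864T\eta}\leq\sqrt n$. If $\omega\neq\omega'$, multiplying the two instances of \eqref{eq:clock} gives
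$$1>n\,\frac{W_X(\omega')\,W_{X'}(\omega)}{W_X(\omega)\,W_{X'}(\omega')}\geq1,$$
which is absurd. This proves the claim.

Now let $p\in\cA(X)$ and $p'\in\cA(X')$ be minimisers of $V_\omega$ on these two sets. Choose $q\in\cA(X)$ with $\lVert q-p'\rVert\leq6\eta$. Then
$$V_\omega(q)\leq\min_{\cA(X')}V_\omega+48T\eta\leq\min_{\cA(X)}V_\omega+96T\eta,$$
so $q$ is $\omega$-optimal. As $\omega$ is decisive for $X$, it follows that
\begin{equation}\label{eq:close}
\lVert M(p)-M(p')\rVert\leq4+6\eta.
\end{equation}
Note also that $\cov(p)\leq1$. Indeed, a tuple listing all the points of $X$ gives a point of $\cA(X)$ where $V_\omega\leq4T$, and $V_\omega(p)\geq4T\cov(p)$.

It remains to cover all the spaces. Cut $I$ into at most $200n^4/\eta$ intervals of length $\eta$. For each space, fix a tuple listing all its points, and record in which of these intervals the entries of its matrix lie. By Lemma \ref{lemma:A}(b), spaces with the same record are at distance at most $\eta$. Hence $\mathcal{GH}_I$ contains an $\eta$-dense set $\mathcal N$ with
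$$\log\lvert\mathcal N\rvert\leq n^2\log(200n^4/\eta)=O(n^2\log n).$$
Take $K=O(n^3)$ independent copies of $(\xi_\omega)_\omega$, where $K>2\sqrt n\log\lvert\mathcal N\rvert$. By the union bound, there is an outcome in which every member of $\mathcal N$ accepts a rule in at least one copy. We fix such an outcome.

Given $X\in\mathcal{GH}_I$, choose $\widehat X\in\mathcal N$ with $\GH(X,\widehat X)\leq\eta$, and a copy in which $\widehat X$ accepts a rule $\omega$. The index of that copy is the class of $X$. Let $p$ minimise $V_\omega$ on $\cA(\widehat X)$. By Lemma \ref{lemma:A}(a), there is $a_X\in X^n$ such that $(M(a_X),\cov(a_X))$ is within $2\eta$ of $p$. Then $\cov(a_X)\leq1+2\eta\leq2$. If $X$ and $Y$ are in the same class and $\GH(X,Y)\leq\eta$, then $\GH(\widehat X,\widehat Y)\leq3\eta$. So \eqref{eq:close} gives $\lVert M(a_X)-M(a_Y)\rVert\leq4+10\eta\leq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:label}]
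For $0\leq s<n^2$, consider the grid $G_s=200(s+n^2\Z)$. A real number is at distance less than $100$ from at most one of these grids. Since $\lvert\cD(X)\rvert<n^2$, for each $X$ we can choose $s(X)$ with $\dist(\cD(X),G_{s(X)})\geq100$. Let $I(X)$ be the union of those closed intervals between consecutive points of $G_{s(X)}$ that meet $\cD(X)$. It is a window, and \eqref{eq:D} shows that
\begin{equation}\label{eq:window}
s(X)=s(Y)\ \text{ and }\ \GH(X,Y)\leq50\qquad\Longrightarrow\qquad I(X)=I(Y).
\end{equation}
Apply Proposition \ref{prop:window} once to each window, numbering the classes from $1$ to $K$. Give $X$ the tuple that it receives in $\mathcal{GH}_{I(X)}$. Its class is the pair formed by $s(X)$ and the number of its class in $\mathcal{GH}_{I(X)}$. The conclusion follows from \eqref{eq:window}.
\end{proof}

We can now separate all pairs whose distance lies in a fixed range.

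\begin{proposition}\label{prop:scale}
There is a family $\mathcal S$ of $O(n^{11})$ subsets of $\GHn$ with the following property. If $8\leq\GH(X,Y)\leq16$, then some $S\in\mathcal S$ satisfies $X\in S$ and $\dist(Y,S)\geq\eta/2$.
\end{proposition}
\begin{proof}
We use the classes, tuples and windows from the previous proof, and we number the unit intervals of each window from left to right. For a class $\mathcal U$, indices $i,j\leq n$ and $l\leq200n^4$, let
$$S(\mathcal U,i,j,l)=\{Z\in\mathcal U\mid M(a_Z)_{ij}\text{ lies in the $l$-th unit interval of }I(Z)\}.$$
These $O(n^{11})$ sets form $\mathcal S$.

Suppose that the property fails for $X$ and $Y$, and let $\mathcal U$ be the class of $X$. For each pair $(i,j)$, some set $S(\mathcal U,i,j,l)$ contains $X$. It therefore contains a space $Z_{ij}$ with $\GH(Y,Z_{ij})<\eta/2$. By \eqref{eq:window} we have $I(Z_{ij})=I(X)$, so the $(i,j)$-entries of $M(a_X)$ and $M(a_{Z_{ij}})$ differ by at most $1$. Put $Z=Z_{11}$. Each $Z_{ij}$ lies in $\mathcal U$ and within $\eta$ of $Z$. Thus Theorem \ref{thm:label} gives $\lVert M(a_X)-M(a_Z)\rVert\leq6$. By Lemma \ref{lemma:A}(b), $\GH(X,Z)\leq7$. Hence $\GH(X,Y)<8$, a contradiction.
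\end{proof}

To handle all scales with finitely many functions, we let the distance set of a space determine the scales at which that space is examined. For $1\leq l\leq n^2$, let $\gamma_l(X)$ be the least $s\geq0$ such that $\cD(X)$ is covered by $l$ closed intervals of length $s$. Then
$$\diam X=\gamma_1(X)\geq\gamma_2(X)\geq\dots\geq\gamma_{n^2}(X)=0,$$
and each $\gamma_l$ is $4$-Lipschitz by \eqref{eq:D}.

\begin{lemma}\label{lemma:glue}
Fix $l$. For each $j\in\Z$, let $g_j$ be a $4$-Lipschitz function from a subset $\mathcal Z_j\subseteq\GHn$ to $[-2^j,2^j]$. Then there are four $16$-Lipschitz functions on $\GHn$ such that, for every $j$, one of them coincides with $g_j$ on
$$\{Z\in\mathcal Z_j\mid2^j\leq\gamma_l(Z)\leq2^{j+3}\}.$$
\end{lemma}
\begin{proof}
Let $Z$ and $Z'$ belong to the displayed sets for indices $j$ and $j'\leq j-4$, respectively. Then $\gamma_l(Z)-\gamma_l(Z')\geq2^{j-1}$, whence $\GH(Z,Z')\geq2^{j-3}$ and
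$$\lvert g_j(Z)-g_{j'}(Z')\rvert\leq2^{j+1}\leq16\,\GH(Z,Z').$$
So the restrictions of the $g_j$ with $j$ in a given residue class modulo $4$ define a single $16$-Lipschitz function. Extend it by McShane's theorem.
\end{proof}

We say that $Z$ is {\em $\sigma$-clustered} if any two elements of $\cD(Z)$ differ by at most $\sigma$ or by at least $3\sigma$. In that case, differing by at most $\sigma$ is an equivalence relation on $\cD(Z)$, whose classes we call {\em clusters}. We number them in increasing order, and denote by $u_v^-(Z)$ and $u_v^+(Z)$ the minimum and the maximum of the $v$-th one.

\begin{lemma}\label{lemma:cluster}
Let $Z$ and $Z'$ be $\sigma$-clustered, with $\varepsilon=d_H(\cD(Z),\cD(Z'))<\sigma$. Then elements $e\in\cD(Z)$ and $e'\in\cD(Z')$ with $\lvert e-e'\rvert<\sigma$ lie in clusters with the same number, and $\lvert u_v^\pm(Z)-u_v^\pm(Z')\rvert\leq\varepsilon$ for all $v$.

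Consequently, the functions $\sigma\cos(u_v^\pm/\sigma)$ and $\sigma\sin(u_v^\pm/\sigma)$ are $4$-Lipschitz on the set of $\sigma$-clustered spaces with at least $v$ clusters.
\end{lemma}
\begin{proof}
The relation $\lvert e-e'\rvert<\sigma$ is a correspondence between $\cD(Z)$ and $\cD(Z')$ that changes differences by less than $2\sigma$. Hence it induces an order-preserving bijection between the clusters, and matched clusters are at Hausdorff distance at most $\varepsilon$.

For the last assertion, take any two spaces in the domain, and let $\varepsilon$ be the Hausdorff distance between their distance sets. The values of the function differ by at most $\varepsilon$ if $\varepsilon<\sigma$, and by at most $2\sigma\leq2\varepsilon$ otherwise. Now use \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
For $S\subseteq\GHn$ write $sS=\{sZ\mid Z\in S\}$. Let $\mathcal F$ consist of the following $16$-Lipschitz functions:
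\begin{enumerate}
\item[(i)] the functions $\gamma_l$;
\item[(ii)] for each $l$, each $S\in\mathcal S$ and each integer $i$ with $\lvert i\rvert\leq8$, the four functions that Lemma \ref{lemma:glue} produces from
$$g_j=\min\{2^j,\dist(\,\cdot\,,2^{j+i}S)\};$$
\item[(iii)] for each $l$, each $v\leq n^2$ and each of the four functions in Lemma \ref{lemma:cluster}, the four functions that Lemma \ref{lemma:glue} produces when $g_j$ is that function with $\sigma=2^{j-1}$.
\end{enumerate}
Then $\lvert\mathcal F\rvert=O(n^{13})$. Let $r=\GH(X,Y)>0$. We show that some $f\in\mathcal F$ satisfies $\lvert f(X)-f(Y)\rvert\geq\eta r/32$. Dividing the functions by $16$ then proves the theorem.

In view of (i), we may assume that $\lvert\gamma_l(X)-\gamma_l(Y)\rvert<r/80$ for all $l$. Since $2r\leq\max\{\gamma_1(X),\gamma_1(Y)\}$, this implies $\gamma_1(X)\geq r/40$. Let $l<n^2$ be the largest index such that $\gamma:=\gamma_l(X)\geq r/40$, and choose $j$ with $2^{j+1}\leq\gamma<2^{j+2}$. Both $\gamma_l(X)$ and $\gamma_l(Y)$ lie in $[2^j,2^{j+3}]$. Thus it suffices to separate $X$ and $Y$ by one of the functions $g_j$ in (ii) or (iii), for these values of $l$ and $j$.

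\smallskip
{\em Case 1: $\gamma\leq40r$.} Then $r/160<2^j\leq20r$. The integer $i$ with $2^{j+i+3}\leq r<2^{j+i+4}$ therefore satisfies $\lvert i\rvert\leq8$. Apply Proposition \ref{prop:scale} to $2^{-j-i}X$ and $2^{-j-i}Y$. We get $S\in\mathcal S$ with $X\in2^{j+i}S$ and $\dist(Y,2^{j+i}S)\geq\eta r/32$. The corresponding function in (ii) has $g_j(X)=0$ and $g_j(Y)\geq\eta r/32$.

\smallskip
{\em Case 2: $\gamma>40r$.} Put $\sigma=2^{j-1}$, so that $\sigma>5r$ and $\gamma\geq4\sigma$. By the maximality of $l$, the set $\cD(X)$ is covered by $l+1$ intervals of length less than $r/40$. Two elements lying in different intervals differ by at least $\gamma-r/20$. Otherwise, merging these two intervals would show that $\gamma_l(X)<\gamma$.

By \eqref{eq:D}, two elements of $\cD(Y)$ then differ either by at most $4r+r/40<\sigma$, or by at least $\gamma-4r-r/20>3\sigma$. So $X$ and $Y$ are both $\sigma$-clustered, the clusters of $X$ have diameter less than $r/40$, and Lemma \ref{lemma:cluster} applies with $\varepsilon\leq2r<\sigma$.

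By \eqref{eq:GH}, there are $e\in\cD(X)$ and $e'\in\cD(Y)$ with $\lvert e-e'\rvert=2r$. They lie in clusters with the same number $v$. Put $u=u_v^+$ if $e'>e$, and $u=u_v^-$ otherwise. Then
$$2r-r/40\leq\lvert u(X)-u(Y)\rvert\leq2r<\sigma.$$
On a circle of radius $\sigma$, an arc of this length has a chord longer than $r$. Hence one of the functions $\sigma\cos(u/\sigma)$ and $\sigma\sin(u/\sigma)$ takes values at $X$ and $Y$ that differ by at least $r/2$.
\end{proof}

\begin{remark}\label{rem:constant}
Proposition \ref{prop:window} holds trivially with $\eta=1$ if $\exp(O(n^2\log n))$ classes are allowed. Indeed, let $a_X$ list all the points of $X$, and classify the spaces by the unit intervals that contain the entries of $M(a_X)$. The rest of the argument then gives an embedding of $\GHn$ into $\ell_\infty^k$ with distortion $O(1)$ and $k=\exp(O(n^2\log n))$.
\end{remark}

\section{Non-embeddability into low-dimensional spaces}\label{sec:lower}

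A {\em persistence diagram} is a finite multiset in $\{(b,d)\in\R^2\mid b<d\}$. Two diagrams have {\em bottleneck distance} $d_B\leq\varepsilon$ if there is a partial matching between them such that matched points are within $\varepsilon$ of each other and unmatched points are within $\varepsilon$ of the diagonal. Distances in $\R^2$ are measured in the supremum norm.

Our obstruction involves only two scales, so we formulate it for the following class of maps.

\begin{definition}
Let $D\geq1$. A map $\psi\colon\GHn\to(E,d_E)$ is a {\em $D$-gap map} if there are $r,R>0$ such that
$$\GH(X,Y)\leq r\ \Longrightarrow\ d_E(\psi(X),\psi(Y))\leq R,\qquad\GH(X,Y)\geq Dr\ \Longrightarrow\ d_E(\psi(X),\psi(Y))\geq5R.$$
\end{definition}

An embedding with distortion at most $D$ is a $5D$-gap map. Next, consider a coarse embedding, that is, a map satisfying
$$\rho_-(\GH(X,Y))\leq d_E(\psi(X),\psi(Y))\leq\rho_+(\GH(X,Y))$$
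for non-decreasing functions $\rho_\pm$ with $\rho_-\to\infty$. It is a $D$-gap map for a value of $D$ that depends only on $\rho_\pm$: take $r=1$, $R=\rho_+(1)+1$, and $D$ with $\rho_-(D)\geq5R$. Hence Theorems \ref{theo:B} and \ref{theo:C}, as well as their coarse versions, follow from the next result.

\begin{theorem}\label{thm:gap}
There is $c>0$ such that the following holds for every $n\geq2$, $k\geq1$ and every $D$-gap map $\GHn\to E$.
\begin{enumerate}
\item[(a)] If $E=\ell_\infty^k$, then $k\geq c\,e^{cn/D}$.
\item[(b)] If $E$ is a normed space of dimension $k$, then $k\geq c\,e^{cn/D^2}$.
\item[(c)] If $E$ is the space of persistence diagrams with at most $k$ points, then $k\geq c\,e^{cn/D^2}$.
\end{enumerate}
\end{theorem}

By decreasing $c$, we may assume that $n\geq20$. Put $t=2\lfloor n/20\rfloor\geq n/20$ and $\delta=1/20000$. We need a low-density parity-check code (\cite{Gal}), and we include the standard argument for its existence.

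\begin{lemma}\label{lemma:code}
There are sets $S_1,\dots,S_t\subseteq\{1,\dots,t/2\}$, each with at most three elements, such that the subspace
$$\Gamma=\Big\{\Big(\sum_{j\in S_i}u_j\Big)_{i=1}^t\ \Big|\ u\in\F_2^{t/2}\Big\}\subseteq\F_2^t$$
has the following property: every non-zero $\xi\in\Gamma^\perp$ has more than $\delta t$ non-zero coordinates.
\end{lemma}
\begin{proof}
Put $s=t/2$. For each $i$, draw three elements of $\{1,\dots,s\}$ independently and uniformly, and let $S_i$ consist of those drawn an odd number of times. A given $\xi$ with $w$ non-zero coordinates lies in $\Gamma^\perp$ only if the corresponding $3w$ draws can be split into pairs of equal ones. This has probability at most $(3w/s)^{3w/2}$. For $1\leq w\leq\delta t=s/10^4$ we have
$$\binom{2s}{w}\Big(\frac{3w}s\Big)^{3w/2}\leq\big(29\sqrt{w/s}\big)^w<3^{-w}.$$
The sum over these $w$ is less than $1$.
\end{proof}

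Note that at least half of the elements of $\F_2^t$ lie outside $\Gamma$. We regard $\F_2^t=(\Z/2\Z)^t$ as a subgroup of the torus $\T=(\R/2\Z)^t$. For $y\in\R/2\Z$, let $\langle y\rangle\in[0,1]$ be its distance from $0$, and endow $\T$ with the metric $\lVert x-y\rVert=\max_i\langle x_i-y_i\rangle$.

\begin{proposition}\label{prop:torus}
There is a family $(X_x)_{x\in\T}$ in $\GHn$ such that, for all $x,y\in\T$,
\begin{enumerate}
\item[(a)] $\GH(X_x,X_y)\leq\frac12\lVert x-y\rVert$;
\item[(b)] $X_{x+z}$ is isometric to $X_x$ for every $z\in\Gamma$;
\item[(c)] $\GH(X_x,X_{x+v})\geq\frac14$ for every $v\in\F_2^t\setminus\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
All the spaces have the same underlying set. It is the disjoint union of the following {\em blocks}:
\begin{itemize}
\item two singletons $\{o\}$ and $\{o'\}$;
\item for each $j\leq t/2$, a block of two points $p_{j,b}$, where $b\in\F_2$;
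\item for each $i\leq t$, a block of points $q_{i,\alpha}$, where $\alpha\in\F_2^{S_i}$.
\end{itemize}
There are at most $2+t+8t\leq n$ points. Write $\bar\alpha=\sum_{j\in S_i}\alpha_j\in\F_2$. Define a symmetric function $w_x$ with values in $[0,1]$ by
$$w_x(q_{i,\alpha},o)=\langle x_i+\bar\alpha\rangle,\qquad w_x(q_{i,\alpha},o')=\langle x_i+\bar\alpha+\tfrac12\rangle,\qquad w_x(q_{i,\alpha},p_{j,b})=\langle\alpha_j+b\rangle\quad(j\in S_i),$$
and by $w_x=0$ on all other pairs. Assign distinct positive integers $\ell(B,B')$ to the unordered pairs of blocks, including the pairs with $B=B'$, and let $L=2\max\ell+1$. For distinct points $p\in B$ and $p'\in B'$, set
$$d_x(p,p')=L+2\ell(B,B')+w_x(p,p').$$
These values lie in $[L,2L]$, so $d_x$ is a metric. Call the resulting space $X_x$. The identity correspondence proves (a).

For $u\in\F_2^{t/2}$, let $z(u)=(\sum_{j\in S_i}u_j)_i\in\Gamma$. Let $g_u$ be the bijection that fixes $o$ and $o'$ and is otherwise given by
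$$g_u(p_{j,b})=p_{j,b+u_j},\qquad g_u(q_{i,\alpha})=q_{i,\alpha+u|_{S_i}}.$$
It is an isometry from $X_x$ to $X_{x+z(u)}$, which proves (b).

Suppose that (c) fails. Then some correspondence between $X_x$ and $X_{x+v}$ changes all distances by less than $1/2$. Since non-zero distances are at least $L$, it is the graph of a bijection $g$. Since $0\leq w_x,w_{x+v}\leq1$, the map $g$ preserves the integer $\ell$ attached to every pair of distinct points.

It follows that $g$ preserves each block. Indeed, let $p\in B$, and let $B'$ and $B''$ be two other blocks. Pairing $p$ with a point of $B'$ and with a point of $B''$, we see that the block of $g(p)$ belongs to both $\{B,B'\}$ and $\{B,B''\}$.

Hence $g(p_{j,b})=p_{j,b+u_j}$ for some $u\in\F_2^{t/2}$. The values $\langle\alpha_j+b\rangle\in\{0,1\}$ must be preserved, and this forces $g=g_u$. As $v\notin\Gamma$, there is $i$ with $v_i+z(u)_i=1$. Put $y=x_i$. The map $g$ changes the distances from $q_{i,0}$ to $o$ and to $o'$ by
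$$\big\lvert\langle y\rangle-\langle y+1\rangle\big\rvert\qquad\text{and}\qquad\big\lvert\langle y+\tfrac12\rangle-\langle y+\tfrac32\rangle\big\rvert,$$
respectively. The sum of these two numbers is $\frac12$-periodic in $y$, and equals $(1-2y)+2y=1$ for $0\leq y\leq\frac12$. So one of them is at least $1/2$, a contradiction.
\end{proof}

Let $\psi$ be a $D$-gap map into one of the spaces $E$ in Theorem \ref{thm:gap}. Dilating the domain and the target, we may assume that $r=1/(4D)$ and $R=1$. Put $q=\lceil2D\rceil\leq3D$ and $f(x)=\psi(X_x)$. By Proposition \ref{prop:torus}, the map $f\colon\T\to E$ is invariant under translations by $\Gamma$, and
\begin{align}
d_E(f(x),f(y))&\leq1\qquad\text{if }\lVert x-y\rVert\leq1/q,\label{eq:near}\\
d_E(f(x),f(x+v))&\geq5\qquad\text{if }v\in\F_2^t\setminus\Gamma.\label{eq:far}
\end{align}
We show that these conditions force $k$ to be large. For the target $\ell_\infty^k$ we use a concentration inequality.

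\begin{lemma}\label{lemma:conc}
Let $g\colon\T\to\R$ be $1$-Lipschitz and $\Gamma$-invariant. If $x\in\T$ and $v\in\F_2^t$ are independent and uniformly distributed, then, for every $\varepsilon>0$,
$$\Pr\big[\lvert g(x+v)-g(x)\rvert\geq2\varepsilon\big]\leq8\,e^{-\delta t\varepsilon/2}.$$
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_t$ be the standard basis of $\F_2^t$, and let $B\subseteq\F_2^t$ be a $\Gamma$-invariant set of density $\beta\leq1/2$. The Fourier transform of $1_B$ is supported on $\Gamma^\perp$. Writing $\lvert\xi\rvert$ for the number of non-zero coordinates of $\xi$, Parseval's identity and Lemma \ref{lemma:code} give
$$\sum_{i=1}^t\mathbb E_z\lvert1_B(z+e_i)-1_B(z)\rvert=4\sum_\xi\lvert\xi\rvert\,\widehat{1_B}(\xi)^2\geq4\delta t\,\beta(1-\beta)\geq2\delta t\,\beta.$$

Now let $G\colon\T\to\R_{\geq0}$ be Lipschitz and $\Gamma$-invariant, and suppose that it vanishes on at least half of each coset $x+\F_2^t$. Apply the inequality above to the sets $\{G>s\}$ in each coset, and integrate over $s>0$ and $x\in\T$. With respect to the normalised Haar measure, we obtain
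\begin{equation}\label{eq:poincare}
2\delta t\int G\leq\sum_{i=1}^t\int\lvert G(x+e_i)-G(x)\rvert\,dx\leq\int\sum_{i=1}^t\lvert\partial_iG\rvert.
\end{equation}

Let $\med(x)$ be the $2^{t-1}$-th smallest of the $2^t$ values of $g$ on $x+\F_2^t$. The function $\med$ is $1$-Lipschitz and constant on these cosets. Thus $\varphi=g-\med$ is $2$-Lipschitz for the supremum metric, and so $\sum_i\lvert\partial_i\varphi\rvert\leq2$ almost everywhere.

We apply \eqref{eq:poincare} to $G=\exp(\delta t\,\varphi_+/2)-1$. This function satisfies $\sum_i\lvert\partial_iG\rvert\leq\delta t\,(G+1)$ almost everywhere, and we get $\int G\leq1$. Markov's inequality yields $\Pr[\varphi\geq\varepsilon]\leq2e^{-\delta t\varepsilon/2}$. The same argument applies to $-\varphi$. To conclude, note that $g(x+v)-g(x)=\varphi(x+v)-\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(a)]
Let $f_1,\dots,f_k$ be the coordinates of $f$. Subdividing a geodesic and using \eqref{eq:near}, we get $\lvert f_l(x)-f_l(y)\rvert\leq1+q\lVert x-y\rVert$. Therefore
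$$g_l(x)=\inf_{y\in\T}\big(f_l(y)/q+\lVert x-y\rVert\big)$$
is $1$-Lipschitz and $\Gamma$-invariant, and satisfies $(f_l-1)/q\leq g_l\leq f_l/q$. By \eqref{eq:far}, for each $x\in\T$ and $v\in\F_2^t\setminus\Gamma$ there is $l$ with $\lvert g_l(x+v)-g_l(x)\rvert\geq4/q$. Since $\Pr[v\notin\Gamma]\geq1/2$, Lemma \ref{lemma:conc} gives $1/2\leq8k\,e^{-\delta t/q}$. It remains to recall that $t\geq n/20$ and $q\leq3D$.
\end{proof}

For the other two targets we restrict $f$ to the finite group $\T_q=(\frac1q\Z/2\Z)^t$, and we fix $v\in\F_2^t\setminus\Gamma$. Call $x,y\in\T_q$ {\em neighbours} if $\lVert x-y\rVert\leq1/q$. Let $\zeta\in\T_q$ be a random element with independent coordinates, each equal to $0$ with probability $1/2$ and to $\pm1/q$ with probability $1/4$ each. For a vector-valued function $F$ on $\T_q$, put $PF(x)=\mathbb E\,F(x+\zeta)$. The $L_2$-norms below refer to the uniform probability measure on $\T_q$.

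\begin{lemma}\label{lemma:smooth}
Let $F$ be a $\Gamma$-invariant function from $\T_q$ to a Hilbert space, and let $G=F(\,\cdot+v)-F$. Then
$$\lVert PG\rVert_{L_2}\leq e^{-\delta t/q^2}\lVert G\rVert_{L_2}.$$
\end{lemma}
\begin{proof}
The characters of $\T_q$ are the functions $x\mapsto\exp(\pi\sqrt{-1}\sum_i\xi_ix_i)$ with $\xi\in\{0,\dots,2q-1\}^t$. The operator $P$ multiplies such a character by $\prod_i\cos^2(\pi\xi_i/(2q))$. A character occurs in $G$ only if the reduction of $\xi$ modulo $2$ is a non-zero element of $\Gamma^\perp$. In that case more than $\delta t$ of the $\xi_i$ are odd. Each of them contributes a factor of at most $\cos^2(\pi/(2q))\leq1-q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(b)]
By John's theorem (\cite{Joh}), there is a Euclidean norm $\lvert\cdot\rvert$ on $E$ with $\lvert\cdot\rvert\leq\lVert\cdot\rVert_E\leq\sqrt k\,\lvert\cdot\rvert$. Put $G=f(\,\cdot+v)-f$. By \eqref{eq:near}, $\lVert G(x)-PG(x)\rVert_E\leq2$ for all $x$. Hence Lemma \ref{lemma:smooth} gives
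$$\lVert G\rVert_{L_2(E)}\leq2+\sqrt k\,e^{-\delta t/q^2}\,\lVert G\rVert_{L_2(E)}.$$
By \eqref{eq:far}, $\lVert G\rVert_{L_2(E)}\geq5$. Therefore $\sqrt k\geq\frac35\,e^{\delta t/q^2}$.
\end{proof}

Persistence diagrams cannot be averaged, but their histograms can. Since a histogram has integer entries, a sufficiently small error in the average is harmless. We use the Mendelsohn-Dulmage theorem (\cite{MD}): if, in a finite bipartite graph, one matching covers a set of vertices on one side and another covers a set on the other side, then a single matching covers both sets.

\begin{proof}[Proof of Theorem \ref{thm:gap}(c)]
Partition $\R^2$ into the half-open unit squares of the integer grid. Let $F(x)\in\ell_2(\Z^2)$ record how many points of $f(x)$ lie in each square. Its norm is at most $k$. By Lemma \ref{lemma:smooth}, there is $x\in\T_q$ with
\begin{equation}\label{eq:hist}
\lVert PF(x+v)-PF(x)\rVert_{\ell_2}\leq2k\,e^{-\delta t/q^2}.
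\end{equation}
Suppose that $6k^{3/2}e^{-\delta t/q^2}<1$. We show that $d_B(f(x),f(x+v))\leq3$, contradicting \eqref{eq:far}.

Let $S$ be a non-empty sub-multiset of $f(x)$ whose points are at distance more than $3$ from the diagonal. Let $U$ be the union of the squares that meet the closed $1$-neighbourhood of $S$. It consists of at most $9k$ squares. Its points are within distance $2$ of $S$, and hence at distance more than $1$ from the diagonal.

By \eqref{eq:near}, for every neighbour $y$ of $x$, the diagram $f(y)$ has at least $\lvert S\rvert$ points in $U$. So the entries of $PF(x)$ indexed by the squares of $U$ have sum at least $\lvert S\rvert$. By \eqref{eq:hist} and the Cauchy-Schwarz inequality, the same sum for $PF(x+v)$ is at least
$$\lvert S\rvert-6k^{3/2}e^{-\delta t/q^2}>\lvert S\rvert-1.$$
Thus there is a neighbour $y'$ of $x+v$ such that $f(y')$ has more than $\lvert S\rvert-1$ points in $U$, that is, at least $\lvert S\rvert$ of them. By \eqref{eq:near} again, these points are matched within distance $1$ to distinct points of $f(x+v)$. Consequently, $f(x+v)$ has at least $\lvert S\rvert$ points within distance $3$ of $S$.

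Consider the bipartite graph joining the points of $f(x)$ and $f(x+v)$ that are at distance at most $3$. By Hall's marriage theorem, it has a matching that covers all the points of $f(x)$ at distance more than $3$ from the diagonal. By symmetry, it has such a matching for $f(x+v)$ too. The Mendelsohn-Dulmage theorem now gives $d_B(f(x),f(x+v))\leq3$. This contradiction shows that $6k^{3/2}\geq e^{\delta t/q^2}$.
\end{proof}

\begin{remark}
Part (c) also holds for indexed families of diagrams with at most $k$ points in total, compared by the supremum of the bottleneck distances. It suffices to concatenate the histograms and to carry out the matching argument in each diagram. So nothing is gained by combining several filtrations or homological degrees, as long as the total number of points stays the same.
\end{remark}

\subsection{Questions about dimension and distortion}\label{sub:q}

Theorems \ref{theo:A} and \ref{theo:B} locate the optimal distortion for polynomially many real invariants only up to a factor $\log^2n$. For general normed targets of polynomial dimension the gap is larger: Theorems \ref{theo:A} and \ref{theo:C} place the optimal exponent of $n$ between $1/2$ and $1$.

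\begin{question}
Does $\GHn$ embed with distortion $n^{1/2+o(1)}$ into some normed space of dimension $n^{O(1)}$?
\end{question}

The range of small distortion is also not fully understood. By Theorem \ref{theo:B} and Remark \ref{rem:constant}, the number of invariants needed for a sufficiently large constant distortion lies between $\exp(\Omega(n))$ and $\exp(O(n^2\log n))$.

\begin{question}
For $D\geq n^{\varepsilon}$, does $\GHn$ embed with distortion $D$ into $\ell_\infty^k$ with $\log k\leq(1+n/D)\,(\log n)^{O(1)}$? What is the right order of $\log k$ for constant $D$?
\end{question}

\end{document}
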